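\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\title[Integral cohomology of solvable groups]{Integral cohomology of solvable groups\\ and their algebraic hulls}
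\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasuya computed the cohomology of a torsion-free virtually polycyclic group, in characteristic zero, from an algebraic group in which it is full. We prove this comparison over the integers, with arbitrary torsion coefficients, by means of the Hopf algebra of integer-valued regular functions. We also prove the converse: a subgroup of $GL_n(\Z)$ satisfies the integral comparison if and only if it is virtually polycyclic and full. Over fields the converse is false. As an application we obtain an integral form of the Dekimpe--Igodt vanishing theorem.
\end{abstract}

\maketitle

\section{Main theorems}

Throughout, $R$ is a Dedekind domain of characteristic zero such that $R/\p$ is finite for every non-zero prime $\p$, and $k$ is its field of fractions. Examples are $\Z$, $\Z[1/m]$, $\Z_p$, the rings of integers of number fields, and all fields of characteristic zero. Tensor products are over $R$. For a linear algebraic $k$-group $G$ we write $G^0$ for the identity component and $U(G)$ for the unipotent radical. Three cohomology theories occur.
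\begin{enumerate}
\item $H^*(\Gamma,M)$ is the cohomology of an abstract group $\Gamma$.
\item $H^*_c(P,M)$ is the continuous cohomology of a profinite group $P$.
\item Let $\cG$ be a flat affine group scheme over $R$ and $M$ a $\cG$-module, that is, an $R[\cG]$-comodule. Then $H^*_r(\cG,M)$ is the cohomology of the Hochschild complex $M\otimes R[\cG]^{\otimes *}$ (see \cite[I.4]{Ja}). If $M$ is a $k$-vector space, this is the rational cohomology of the generic fibre.
\end{enumerate}
For a subgroup $\Gamma\subset\cG(R)$, evaluation of cochains gives a map
\[\res:H^*_r(\cG,M)\to H^*(\Gamma,M).\]

\begin{definition}
Let $\Gamma\subset G(k)$ be a Zariski-dense subgroup.
\begin{enumerate}
\item A virtually solvable $\Gamma$ is \emph{full} if its Hirsch length $h(\Gamma)$ equals $\dim U(G)$.
\item $\Gamma$ is \emph{$R$-bounded} if for every $f\in k[G]$ there is a non-zero $c\in R$ with $cf(\Gamma)\subset R$. In this case
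\[A=\{f\in k[G]\mid f(\Gamma)\subset R\}\]
is a flat Hopf algebra with $A\otimes k=k[G]$ (Lemma \ref{hopf}). We call $\cG_\Gamma=\Spec A$ the \emph{integral hull} of $\Gamma$ in $G$.
\end{enumerate}
\end{definition}

Every subgroup of $GL_n(R)$ is $R$-bounded in its Zariski closure. If $R=k$, boundedness is automatic and $\cG_\Gamma=G$.

Kasuya \cite[Theorem 1.3]{Kas} proved that $H^*_r(G,V)\cong H^*(\Gamma,V)$ for every rational $G$-module $V$, provided that $k\subset\C$ and $\Gamma$ is torsion-free, virtually polycyclic and full. This is contained in the case $R=k$ of our first theorem.

\begin{theorem}\label{main}
Let $\Gamma\subset G(k)$ be virtually solvable, full and $R$-bounded, with finitely generated image in $G/U(G)$. Then for every $\cG_\Gamma$-module $M$, restriction is an isomorphism
\[H^*_r(\cG_\Gamma,M)\cong H^*(\Gamma,M).\]
\end{theorem}

The hypothesis on the image is automatic if $\Gamma$ is finitely generated or $k$ is a number field. Both $\Gamma$ and $M$ may have torsion. For $R=M=\Z$ the theorem says that $H^*(\Gamma,\Z)$ is computed by those cochains $\Gamma^q\to\Z$ which extend to regular functions on $G^q$. It applies to every virtually polycyclic group, with any coefficient module that is finitely generated over $\Z$ (Corollary \ref{poly}).

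Once torsion coefficients are admitted, solvability becomes necessary, and a single degree detects it.

\begin{theorem}\label{tits}
Suppose $R\neq k$, and let $\Gamma\subset G(k)$ be any Zariski-dense $R$-bounded subgroup. If $\res:H^3_r(\cG_\Gamma,M)\to H^3(\Gamma,M)$ is bijective for every $R$-module $M$ with trivial action, then $\Gamma$ is virtually solvable.
\end{theorem}

Over $\Z$ and its localizations we can determine all Zariski-dense pairs for which the comparison holds.

\begin{theorem}\label{class}
Let $R$ be a proper subring of $\Q$. Let $\cG$ be a flat affine group scheme over $R$ whose generic fibre $G$ is of finite type, and let $\Gamma\subset\cG(R)$ be any subgroup which is Zariski-dense in $G$. The following are equivalent.
\begin{enumerate}
\item $\res$ is bijective in all degrees for all $\cG$-modules.
\item $\res$ is bijective in degrees $0$, $1$ and $3$ for all $\cG$-modules.
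\item $\Gamma$ is virtually solvable and full, and $\cG=\cG_\Gamma$.
\end{enumerate}
For $R=\Z$ these conditions imply that $\Gamma$ is virtually polycyclic.
\end{theorem}

Section \ref{sharp} shows that Theorems \ref{tits} and \ref{class} fail for $R=\Q$, that Theorem \ref{tits} fails for $R$ a number field even if $\Gamma$ is finitely generated, and that degree $3$ in Theorem \ref{tits} cannot be replaced by the degrees $\le2$. In Section \ref{DI} we prove an integral form of the vanishing theorem of Dekimpe and Igodt \cite{DI}.

The comparison in characteristic zero goes back to Nomizu, Mostow and Baues; see \cite{Ba,Kas}. Golich, L\'opez Neumann and Pengitore \cite{GLP} go beyond polycyclic groups. For Zariski-dense subgroups of connected solvable $\Q$-groups and finite-dimensional rational modules, they prove injectivity of restriction and, under a discreteness condition, a comparison with Lie algebra cohomology. The closest integral result is due to Ekedahl \cite{Ek}: integer-valued polynomial cochains compute $H^*(\Gamma,\Z)$ when $\Gamma$ is finitely generated, torsion-free and nilpotent. Flat group schemes attached to representations of abstract groups are studied in \cite{HS}.

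Our induction along factors of rank one follows \cite{Kas}. At a prime $\p$ it becomes a vanishing theorem for completed cohomology in the sense of \cite{CE}, akin to the goodness of solvable groups \cite{Se,Lo}. The converse rests on Lazard's theory \cite{La}.

\section{Proof of the main theorems}

\subsection{Integer-valued functions}
In this subsection $\Gamma\subset G(k)$ is Zariski-dense and $R$-bounded. It acts on functions by right translation. For a non-zero prime $\p$, the completion $k_\p$ is a finite extension of some $\Q_p$. We let $P$ be the closure of $\Gamma$ in $G(k_\p)$. By boundedness $P$ is compact, so it is a compact $p$-adic Lie group. We write $C(X,M)$ for the locally constant functions $X\to M$.

\begin{lemma}\label{hopf}
\begin{enumerate}
\item For every $R$-module $M$, the evaluation map $M\otimes A^{\otimes q}\to\Map(\Gamma^q,M)$ is injective.
\item $A$ is a flat Hopf algebra over $R$, and $A\otimes k=k[G]$.
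\item Let $L\subset G$ be a $k$-subgroup with $L\backslash G$ affine. Put $A^L=A\cap k[L\backslash G]$ and $\Phi=P\cap L(k_\p)$. Then $A^L/\p^mA^L=C(\Phi\backslash P,R/\p^m)$. In particular $A/\p^mA=C(P,R/\p^m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W\subset k[G]$ be a finite-dimensional subspace, and let $E\subset W^*$ be the $R$-module generated by the evaluations at elements of $\Gamma$. It is finitely generated by boundedness and spans $W^*$ by density. Its dual lattice is $W\cap A$. Choose $\gamma_1,\dots,\gamma_n$ whose evaluations generate $E$. As $E$ is projective, $R^n\to E$ splits. Dually, the evaluation map $W\cap A\to R^n$ is split injective, so it stays injective after tensoring with $M$. The direct limit over $W$ gives the case $q=1$, and induction gives the rest.

(2) $A$ is torsion-free, hence flat, and it spans $k[G]$ by boundedness. By (1) with $M=k/R$, a function in $k[G\times G]$ which is $R$-valued on $\Gamma\times\Gamma$ lies in $A\otimes A$. So the coproduct maps $A$ into $A\otimes A$. The counit and the antipode are clearly defined over $R$.

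(3) The map $A^L/\p^mA^L\to C(\Phi\backslash P,R/\p^m)$ is injective by (1), since $A/A^L$ is torsion-free. For surjectivity we use the non-archimedean Weierstrass theorem \cite{Kap}: a continuous $k_\p$-valued function on a compact subset of $k_\p^n$ is a uniform limit of polynomials. Since $k$ is dense in $k_\p$, any $\varphi\in C(\Phi\backslash P,R)$ is congruent modulo $\p^m$ to some $f\in k[L\backslash G]$. The values of $f$ on $\Gamma$ are $\p$-integral and have bounded denominators. Hence $\mathfrak b f\subset A$ for some ideal $\mathfrak b$ prime to $\p$. Take $c\in\mathfrak b$ with $c\equiv1\bmod\p^m$. Then $cf\in A^L$ reduces to $\varphi$.
\end{proof}

By (3), a $\cG_\Gamma$-module $E$ killed by $\p^m$ is the same thing as a discrete $(R/\p^m)[P]$-module, and
\begin{equation}\label{cont}
H^*_r(\cG_\Gamma,E)=H^*_c(P,E).
\end{equation}
In the notation $M\otimes A$, the action on $M$ is always trivial. We have $H^0_r(\cG_\Gamma,M\otimes A)=M$, and the higher groups vanish \cite[I.4.7]{Ja}.

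\begin{lemma}\label{crit}
\begin{enumerate}
\item If $M$ is a $\cG_\Gamma$-module, then $M^\Gamma=H^0_r(\cG_\Gamma,M)$, and every $\Gamma$-stable $R$-submodule of $M$ is a $\cG_\Gamma$-submodule.
\item If $H^q(\Gamma,M\otimes A)=0$ for $1\le q\le n$ and all $R$-modules $M$, then $\res$ is bijective in degrees $\le n$ for all $\cG_\Gamma$-modules.
\item Suppose that the functors $M\mapsto H^q(\Gamma,M\otimes A)$ commute with direct limits, and that $H^q(\Gamma,A/\p A)=0$ for all $q>0$ and all $\p\ne0$. Then $H^q(\Gamma,M\otimes A)\cong H^q(\Gamma,M\otimes k[G])$ for $q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\delta$ be the coaction. If $v\in M^\Gamma$, then $\delta v-v\otimes1$ vanishes on $\Gamma$. If $M'\subset M$ is $\Gamma$-stable, then the image of $\delta M'$ in $(M/M')\otimes A$ vanishes on $\Gamma$. Now apply Lemma \ref{hopf}(1).

(2) The coaction embeds $M$ in $M\otimes A$. Shift dimensions along this embedding in both theories, starting from (1).

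(3) The groups $H^q(\Gamma,M\otimes A)$, $q>0$, vanish if $M$ has finite length, and hence if $M$ is a torsion module. The functor $M\mapsto H^0(\Gamma,M\otimes A)=M$ is exact. Since $M\to M\otimes k$ has torsion kernel and cokernel, the long exact sequences give the claim.
\end{proof}

\subsection{First step}
Let $\pi$ be the set of prime numbers which are invertible in $R$. We call a module over a group \emph{locally nilpotent} if each of its elements is killed by a power of the augmentation ideal.

\begin{lemma}\label{roots}
Let $C$ be a group with $\Z\subset C\subset\Z[1/\pi]$, and let $M$ be a locally nilpotent $RC$-module. Then restriction $H^*(C,M)\to H^*(\Z,M)$ is bijective.
\end{lemma}

\begin{proof}
Write the action multiplicatively, and let $t$ generate $\Z$. The group $C$ is an increasing union of cyclic groups $\langle s\rangle$ with $s^n=t$ and $n\in R^\times$. The operator $\nu=1+s+\dots+s^{n-1}$ is $n$ plus a locally nilpotent operator, so it is invertible on $M$. Restriction from $\langle s\rangle$ to $\langle t\rangle$ is the inclusion $\ker(s-1)\subset\ker(t-1)$ in degree $0$, and it is $\nu:M/(s-1)M\to M/(t-1)M$ in degree $1$. Both maps are bijective because $t-1=\nu(s-1)$. The $\varprojlim^1$ exact sequence for an increasing union finishes the proof.
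\end{proof}

We treat the generic and the special fibres together. Let $X$ be either a linear algebraic $k$-group, with $\cO(X)=k[X]$, or a profinite group, with $\cO(X)=C(X,F)$ for $F=R/\p$ of characteristic $p$. We call a homomorphism $\Lambda\to X$ with dense image \emph{acyclic} if $H^q(\Lambda,W\otimes\cO(X))=0$ for all $q>0$ and all vector spaces $W$ over $k$, respectively $F$.

\begin{lemma}\label{one}
A homomorphism $\Z\to X$ with dense image is acyclic if $X$ surjects onto $\Ga$ in the algebraic case, or onto $\Z_p$ in the profinite case.
\end{lemma}

\begin{proof}
For a generator $t$ we must show that $t-1$ is surjective on $\cO(X)$.

In the algebraic case $X=D\times\Ga$ with $D$ of multiplicative type, and $t=(d,a)$ with $a\neq0$. The action of $d$ on $k[D]$ is semisimple, so $k[D]=k[D]^d\oplus W'$ with $d-1$ invertible on $W'$. Translation by $a$ is locally unipotent, so $t-1$ is invertible on $W'\otimes k[x]$. On $k[D]^d\otimes k[x]$ it is the difference operator $f(x)\mapsto f(x+a)-f(x)$, which is surjective.

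In the profinite case, an element $f\in\cO(X)$ is a function on $\Z$ of period $n$, where $\Z/n$ is a quotient of $X$. A solution $g:\Z\to F$ of $g(j+1)-g(j)=f(j)$ has period $pn$. Since $X$ is procyclic and surjects onto $\Z_p$, it has $\Z/pn$ as a quotient. Thus $g\in\cO(X)$.
\end{proof}

\begin{lemma}\label{ext}
Let $\Lambda\to X$ have dense image, let $\Delta$ be normal in $\Lambda$, and let $Y$ be the closure of the image of $\Delta$. If $\Delta\to Y$ and $\Lambda/\Delta\to X/Y$ are acyclic, then so is $\Lambda\to X$.
\end{lemma}

\begin{proof}
As a $Y$-module, $\cO(X)$ is a direct summand of some $W'\otimes\cO(Y)$. In the algebraic case this holds because $X/Y$ is affine, so that $k[X]$ is an injective $Y$-module \cite[I.4.12, I.5.13]{Ja}. In the profinite case it holds because $X\to X/Y$ has a continuous section. Hence $H^q(\Delta,W\otimes\cO(X))$ is zero for $q>0$, and by density it is $W\otimes\cO(X/Y)$ for $q=0$. The Hochschild--Serre spectral sequence gives the result.
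\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $U=U(G)$, $h=h(\Gamma)$, $\Gamma^0=\Gamma\cap G^0$ and $N=\Gamma\cap U$. The group $G^0$ is solvable, so $G^0/U$ is a torus. Thus $\Gamma^0/N$ is finitely generated and abelian, and $N$ is torsion-free and nilpotent.

Let $\Gamma^1$ be any normal subgroup of finite index in $\Gamma$ such that $N\subset\Gamma^1\subset\Gamma^0$ and $\Gamma^1/N$ is torsion-free. The upper central series of $N$ has torsion-free factors. Refining it, and then continuing through $\Gamma^1/N$, we get a subnormal series
\[1=\Lambda_0\subset\dots\subset\Lambda_r=N\subset\dots\subset\Lambda_h=\Gamma^1.\]
Here $\Lambda_0,\dots,\Lambda_r$ is a central series of $N$, the factors $C_i=\Lambda_i/\Lambda_{i-1}$ are torsion-free abelian of rank one, and $C_i\cong\Z$ for $i>r$. Let $H_i$ be the Zariski closure of $\Lambda_i$, so that $H_h=G^0$.

\begin{lemma}\label{series}
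There are $k$-homomorphisms $x_i:H_i/H_{i-1}\to\Ga$ which are injective on $C_i$ and satisfy $\Z\subset x_i(C_i)\subset\Z[1/\pi]$.
\end{lemma}

\begin{proof}
The commutative group $H_i/H_{i-1}$ has a dense image of $C_i$, so its unipotent radical has dimension at most $1$. The dimension of the unipotent radical is additive in extensions. By fullness these $h$ dimensions add up to $h$, so each is $1$. This gives a non-trivial $x_i$, which is injective on $C_i$ because $C_i$ is torsion-free of rank one. After scaling, $x_i(C_i)\subset\Q$.

The function $x_i$ on $H_i$ extends to a regular function on $G$. By boundedness $x_i(C_i)\subset c^{-1}R\cap\Q$ for some non-zero $c\in R$. For a prime $p\notin\pi$, choose $\p$ above $p$. Then $v_\p\ge-v_\p(c)$ on $x_i(C_i)$, and $v_\p(c)=0$ for all but finitely many $\p$. So $x_i(C_i)$ spans a fractional ideal of $\Z[1/\pi]$. This ideal has a generator in $x_i(C_i)$, and we scale that generator to $1$.
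\end{proof}

We now check the hypotheses of Lemma \ref{crit}.

\smallskip\noindent\emph{Direct limits.}
We show by descending induction on $i\le r$ that $H^*(N/\Lambda_i,-)$ commutes with direct limits of locally nilpotent $R[N/\Lambda_i]$-modules. The case $i=r$ is trivial. Let $M$ be a locally nilpotent module over $N/\Lambda_{i-1}$. The subgroup $C_i$ is central. By Lemmas \ref{roots} and \ref{series}, $H^*(C_i,M)$ consists of the kernel and the cokernel of $t-1$ on $M$, for a fixed $t\in C_i$. These commute with direct limits and are locally nilpotent over $N/\Lambda_i$. The Hochschild--Serre spectral sequence gives the inductive step.

The modules $M\otimes A$ are locally nilpotent over $N$, since $U$ acts unipotently on each finite-dimensional $G$-submodule of $k[G]$. The group $\Gamma/N$ is finitely generated and virtually abelian, hence of type $FP_\infty$, so its cohomology commutes with all direct limits \cite[VIII.4]{Br}. By the spectral sequence again, $M\mapsto H^*(\Gamma,M\otimes A)$ commutes with direct limits.

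\smallskip\noindent\emph{The generic fibre.}
For $i>r$, the map $C_i\to H_i/H_{i-1}$ is acyclic by Lemma \ref{one}. For $i\le r$, the group $H_i/H_{i-1}$ is unipotent, so $x_i$ identifies it with $\Ga$. Then $W\otimes k[x]$ is locally nilpotent, and acyclicity follows from Lemmas \ref{roots} and \ref{one}. The map $\Gamma/\Gamma^1\to G/G^0$ is acyclic since $\Gamma/\Gamma^1$ is finite and $k$ has characteristic zero. By Lemma \ref{ext}, $\Gamma\to G$ is acyclic.

\smallskip\noindent\emph{The special fibres.}
Fix $\p\neq0$, of residue characteristic $p$; then $p\notin\pi$. We adapt the choice of $\Gamma^1$ to $\p$. The image of $P$ in $(G/U)(k_\p)$ is a compact $p$-adic Lie group, so it has a torsion-free open normal subgroup contained in $G^0/U$. Let $P^1\subset P$ be the preimage of this subgroup, and take $\Gamma^1=\Gamma\cap P^1$. Then $\Gamma^1$ is dense in $P^1$. The map $\Gamma/\Gamma^1\to P/P^1$ is an isomorphism of finite groups, so it is acyclic.

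Let $P_i$ be the closure of $\Lambda_i$ in $P$, and put $X_i=P_i/P_{i-1}$. By Lemma \ref{series}, $x_i$ induces a continuous surjection $X_i\to\Z_p$. For $i>r$, the map $C_i\to X_i$ is therefore acyclic by Lemma \ref{one}. For $i\le r$, the group $P_i$ is a compact subgroup of $U(k_\p)$, hence pro-$p$. The finite quotients of $C_i$ are cyclic, so $X_i$ is procyclic, and $x_i:X_i\to\Z_p$ is an isomorphism. Then $C_i$ acts on $W\otimes C(X_i,F)$ locally through finite $p$-groups, hence locally nilpotently. Lemmas \ref{roots} and \ref{one} show that $C_i\to X_i$ is acyclic.

By Lemma \ref{ext}, $\Gamma\to P$ is acyclic. By Lemma \ref{hopf}(3), this gives $H^q(\Gamma,A/\p A)=0$ for $q>0$.

\smallskip
Now Lemma \ref{crit}(3) shows that $H^q(\Gamma,M\otimes A)\cong H^q(\Gamma,M\otimes k[G])=0$ for $q>0$, and Lemma \ref{crit}(2) proves the theorem. \qed

\begin{remark}\label{fg}
If $k$ is a number field, then $\Gamma^0/N$ is a subgroup of finite rank in $(k'^\times)^d$, where the number field $k'$ splits $G^0/U$. As $k'^\times$ is the product of a finite group and a free abelian group, $\Gamma^0/N$ is automatically finitely generated.
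\end{remark}

\subsection{Proof of Theorem \ref{tits}}
We use the following results of Lazard \cite[V.2]{La} on a compact $p$-adic Lie group $P$.
\begin{itemize}
\item[(L1)] $H^q_c(P,E)$ is finite for every finite $p$-primary module $E$.
\item[(L2)] $H^q_c(P,V)\cong H^q(\Lie P,V)^P$ for every finite-dimensional continuous $\Q_p$-representation $V$.
\item[(L3)] $P$ has open uniform subgroups, and these have cohomological dimension $\dim P$. For odd $p$, their mod $p$ cohomology is an exterior algebra on $\dim P$ generators of degree one.
\end{itemize}

Fix $\p\neq0$, put $K=k_\p$, and let $O$ be the valuation ring of $K$. Restriction factors as
\[H^3_r(\cG_\Gamma,O)\xrightarrow{\ \alpha\ }H^3_c(P,O)\xrightarrow{\ \beta\ }H^3(\Gamma,O).\]
By (L1) we have $H^3_c(P,O)=\varprojlim H^3_c(P,R/\p^m)$. By \eqref{cont} and the hypothesis, each $H^3_c(P,R/\p^m)$ injects into $H^3(\Gamma,R/\p^m)$. Hence $\beta$ is injective. By hypothesis $\beta\alpha$ is surjective, so $\alpha$ is surjective. After inverting $p$, we find that
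\begin{equation}\label{onto}
H^3_r(G_K,K)\to H^3_c(P,K)\quad\text{is surjective.}
\end{equation}

Suppose that $\Gamma$ is not virtually solvable. Then no open subgroup of $P$ is solvable, so the $\Q_p$-Lie algebra $\mathfrak l=\Lie P$ has a Levi decomposition $\mathfrak l=\mathfrak r\rtimes\mathfrak s$ with $\mathfrak s\ne0$. Let $\bar P$ be the image of $P$ under its adjoint action on $\mathfrak l/\mathfrak r$. Its Lie algebra is isomorphic to $\mathfrak s$. The Cartan cocycle $\kappa([x,y],z)$, where $\kappa$ is the Killing form, defines a non-zero class in $H^3(\mathfrak s,\Q_p)$ which is invariant under all automorphisms. By (L2) there is a non-zero class $\bar c\in H^3_c(\bar P,K)$. Let $c\in H^3_c(P,K)$ be its inflation.

Let $S\subset P$ be the exponential of a sufficiently small Lie lattice in $\mathfrak s$. It maps isomorphically onto an open subgroup of $\bar P$. Restriction to an open subgroup is injective on cohomology with coefficients in $K$, by transfer. Therefore $c|_S\neq0$.

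On the other hand, the $K$-span of $\mathfrak s$ in $\Lie G_K$ is a quotient of $\mathfrak s\otimes_{\Q_p}K$, so it is semisimple. It is thus the Lie algebra of a connected semisimple subgroup $H\subset G_K$ \cite[7.9]{Bo}. If the lattice is small enough, then $S\subset H(K)$. The map $H^3_r(G_K,K)\to H^3_c(S,K)$ then factors through $H^3_r(H,K)$, which is zero because $H$ is linearly reductive. So $c$ is not in the image of \eqref{onto}, a contradiction. \qed

\subsection{Proof of Theorem \ref{class}}
We first express fullness over $\Q$ in terms of degree one.

\begin{lemma}\label{count}
Let $\Gamma\subset G(\Q)$ be Zariski-dense and virtually solvable. Put $\Gamma^0=\Gamma\cap G^0$ and $D=[G^0,G^0]$. Then
\[h(\Gamma)=\dim D+\operatorname{rank}(\Gamma^0/[\Gamma^0,\Gamma^0]),\qquad \dim U(G)=\dim D+\dim\Hom(G^0,\Ga).\]
In particular $\dim U(G)\le h(\Gamma)$, with equality if and only if $\Hom(\Gamma^0,\Q)$ and $\Hom(G^0,\Ga)$ have the same dimension.
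\end{lemma}

\begin{proof}
The group $D$ is unipotent, and $\Delta=[\Gamma^0,\Gamma^0]$ is dense in it. Let $D_j$ be the lower central series of $D$. The $j$-th term of the lower central series of $\Delta$ is dense in $D_j$. Hence $(\Delta\cap D_j)/(\Delta\cap D_{j+1})$ is a spanning subgroup of the $\Q$-vector space $(D_j/D_{j+1})(\Q)$. So $h(\Delta)=\dim D$, which gives the first formula. The second holds because $G^0/D$ is the product of a torus and a vector group. Finally, $\Hom(G^0,\Ga)$ injects into $\Hom(\Gamma^0,\Q)$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Put $B=R[\cG]$. We have $B\otimes\Q=\Q[G]$, and the functions in $B$ are $R$-valued on $\Gamma$. So $\Gamma$ is $R$-bounded and $B\subset A$. Theorem \ref{main} and Remark \ref{fg} show that (3) implies (1), and (1) implies (2). Assume (2).

Suppose $B\neq A$. As $A/B$ is a torsion module, there are a prime $p\notin\pi$ and $f\in A\setminus B$ with $pf\in B$. The class $g$ of $pf$ in $B/pB$ is non-zero and vanishes on $\Gamma$. It lies in a finitely generated Hopf subalgebra $B'$ of the Hopf $\F_p$-algebra $B/pB$. The image $\Phi$ of $\Gamma$ in $(\Spec B')(\F_p)$ is finite and acts freely on $\Spec B'$. Hence $B'$ is locally free of rank $|\Phi|$ over $B'^\Phi$ \cite[I.5.5, I.5.7]{Ja}. By the hypothesis in degree $0$,
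\[B'^\Phi\subset(B/pB)^\Gamma=H^0_r(\cG,B/pB)=\F_p.\]
Thus $\dim B'=|\Phi|$, and the surjection $B'\to\Map(\Phi,\F_p)$ is injective. This contradicts $g\ne0$. So $\cG=\cG_\Gamma$.

By the hypothesis in degree $3$ and Theorem \ref{tits}, $\Gamma$ is virtually solvable. By density $\Gamma/\Gamma^0=G/G^0$. The hypothesis in degree $1$ for the module $\Q[G/G^0]$, together with Shapiro's lemma in both theories, gives $\Hom(G^0,\Ga)\cong\Hom(\Gamma^0,\Q)$. By Lemma \ref{count}, $\Gamma$ is full.

If $R=\Z$, all the groups $C_i$ in Lemma \ref{series} are cyclic, so $\Gamma$ is virtually polycyclic.
\end{proof}

\section{Full representations and integral hulls}

Full representations of polycyclic groups are classically obtained from algebraic hulls; see \cite[Appendix A]{Ba}. The next proposition allows torsion, and it is an integral version of the relative hull of \cite[Section 3]{Kas}.

\begin{proposition}\label{exist}
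Let $R\subset\Q$, let $\Gamma\subset GL_n(R)$ be finitely generated and virtually solvable, and let $M$ be an $R\Gamma$-module which is finitely generated over $R$. After adding a suitable representation $\Gamma\to GL_{n'}(R)$ to the given one, $\Gamma$ is full in its Zariski closure and $M$ is a $\cG_\Gamma$-module.
\end{proposition}

\begin{proof}
Use the notation of Lemma \ref{count} for the original Zariski closure. Let $\Z^s$ be the abelianization of $\Gamma^0$ modulo torsion. Represent $\Z^s$ by unipotent integer matrices with Zariski closure $\Ga^s$, and induce the resulting representation from $\Gamma^0$ to $\Gamma$. Add this representation and possibly others, and let $G'$ be the new Zariski closure. The closure of $[\Gamma^0,\Gamma^0]$ in $G'$ surjects onto $D$. The quotient of the closure of $\Gamma^0$ by this subgroup surjects onto $\Ga^s$. Hence $\dim U(G')\ge\dim D+s=h(\Gamma)$, and equality holds by Lemma \ref{count}.

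Let $T$ be the torsion submodule of $M$ and $e$ its exponent. Then $M$ embeds in $M/T\oplus M/eM$. The finite module $M/eM$ is a quotient of $R[Q]^a$ for a finite quotient $Q$ of $\Gamma$. Add the lattices $M/T$ and $R[Q]$ as further summands. By Lemma \ref{crit}(1) they are $\cG_\Gamma$-modules, and so is $M$.
\end{proof}

Every virtually polycyclic group embeds in some $GL_n(\Z)$, by the Auslander--Swan theorem \cite[Chapter 5]{Seg}. Theorem \ref{main} therefore gives the following.

\begin{corollary}\label{poly}
Let $\Gamma$ be virtually polycyclic and $M$ a $\Gamma$-module which is finitely generated over $\Z$. There is a full embedding $\Gamma\subset GL_n(\Z)$ such that $M$ is a $\cG_\Gamma$-module and $H^*_r(\cG_\Gamma,M)\cong H^*(\Gamma,M)$.
\end{corollary}

Over $\Z[1/m]$, the same holds for every finitely generated virtually solvable subgroup of $GL_n(\Z[1/m])$, for instance the Baumslag--Solitar group $BS(1,m)$.

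\section{Hyperbolic manifolds and quaternion groups}\label{sharp}

We first show that coefficients of characteristic zero do not detect solvability.

\begin{proposition}\label{fields}
In each of the following cases there is a Zariski-dense subgroup $\Gamma\subset G(k)$ which is not virtually solvable, such that $\res:H^*_r(G,V)\to H^*(\Gamma,V)$ is bijective for all rational $G$-modules $V$.
\begin{enumerate}
\item $k$ is a suitable number field, $G=\Ga^3\times PGL_2$, and $\Gamma$ is the fundamental group of a closed hyperbolic $3$-manifold.
\item $k=\Q$ and $G$ is the norm-one group of the Hamilton quaternions.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Myers \cite{My} proved that every closed oriented $3$-manifold is homology cobordant to a hyperbolic one. Apply this to the $3$-torus, and let $\Gamma$ be the fundamental group of the resulting manifold. Its integral cohomology ring is that of the torus, so the abelianization $\Gamma\to\Z^3$ induces an isomorphism on cohomology with trivial coefficients. By rigidity, the holonomy is conjugate into $PGL_2(k)$ for a number field $k$. The two homomorphisms embed $\Gamma$ in $G(k)$. The image is dense, because $[\Gamma,\Gamma]$ is dense in $PGL_2$.

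The simple $G$-modules are $V_m=\mathrm{Sym}^{2m}k^2$. For $m>0$ we have $H^*_r(G,V_m)=0$. Also $H^1(\Gamma,V_m)=0$ by Raghunathan's vanishing theorem \cite{Ra}, and the other degrees vanish by irreducibility and Poincar\'e duality. For $m=0$, restriction is the composite of the isomorphisms
\[H^*_r(G,k)\cong H^*_r(\Ga^3,k)\cong H^*(\Z^3,k)\cong H^*(\Gamma,k).\]
The general case follows by taking extensions and direct limits.

(2) This is a case of the known vanishing for $S$-arithmetic groups (compare \cite{BY}); we include the argument. For a finite non-empty set $S$ of odd primes, put $\Gamma_S=G(\Z[1/S])$. This is a cocompact lattice in $\prod_{p\in S}SL_2(\Q_p)$. So it acts on the product $\prod_{p\in S}T_p$ of Bruhat--Tits trees with finite stabilizers and finitely many orbits of cells. We claim that $H^q(\Gamma_S,V)=0$ for $0<q<|S|$.

We may assume that $V$ is finite-dimensional and complex. It is then unitary, since $G(\R)$ is compact, and the cohomology is the space of harmonic equivariant cochains. The differential is a sum $\sum d_p$, and the Laplacian is $\sum(d_pd_p^*+d_p^*d_p)$. So it suffices to consider a cochain $\varphi$, killed by all $d_p$ and $d_p^*$, which is supported on the cells whose set of edge directions is a fixed $J$ with $\emptyset\ne J\subsetneq S$.

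Choose $p\in S\setminus J$. Since $d_p\varphi=0$, the cochain $\varphi$ does not depend on the coordinate in $T_p$. By strong approximation \cite[Chapter 7]{PR}, $\Gamma_S$ is dense in $G(\R)\times\prod_{l\ne p}SL_2(\Q_l)$. The stabilizer of a cell of $\prod_{l\neq p}T_l$ is therefore dense in $G(\R)$, so $\varphi$ takes values in $V^G$. By the same density, $\varphi$ is invariant under $SL_2(\Q_l)$ for $l\in J$. This group is transitive on the edges of $T_l$, oriented by type. Hence $d_l^*\varphi=0$ forces $(l+1)\varphi=0$, and the claim follows.

Let $\Gamma=\bigcup_S\Gamma_S$. Since $H^0(\Gamma_S,V)=V^G$, the $\varprojlim^1$ sequence gives $H^q(\Gamma,V)=0=H^q_r(G,V)$ for all $q>0$.
\end{proof}

We do not know whether there is an example with $k=\Q$ and $\Gamma$ finitely generated. Next we show that degree $3$ is optimal in Theorem \ref{tits}.

\begin{proposition}
For $R=\Z_3$ there is a Zariski-dense $R$-bounded group $\Gamma$, not virtually solvable, such that $\res$ is bijective in degrees $\le2$ for all $\cG_\Gamma$-modules.
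\end{proposition}

\begin{proof}
Let $G$ be the norm-one group of the quaternion division algebra over $\Q_3$. Boston and Ellenberg \cite{BE}, studying an example of Calegari and Dunfield, exhibit a cocompact lattice of $SL_2(\C)$ which embeds in $G(\Q_3)$ with open closure, such that its pro-$3$ completion maps onto that closure with finite kernel. Passing to a subgroup of finite index, we obtain the group $\Gamma$ of a closed oriented hyperbolic $3$-manifold whose closure $P$ is uniform of dimension $3$ and is the pro-$3$ completion of $\Gamma$.

Put $P_j=P^{3^j}$ and $\Gamma_j=\Gamma\cap P_j$. Then $P_j$ is the pro-$3$ completion of $\Gamma_j$. So $H^q_c(P_j,\F_3)\to H^q(\Gamma_j,\F_3)$ is bijective for $q=1$ and injective for $q=2$. For $q=2$ both sides have dimension $3$, by (L3) and Poincar\'e duality, so the map is bijective. In degree $3$, restriction from $\Gamma_j$ to $\Gamma_{j+1}$ is multiplication by the index, hence zero. It follows that
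\[H^q(\Gamma,A/3A)=\varinjlim_j H^q(\Gamma_j,\F_3)=0\qquad(q>0).\]

Dimension shifting among torsion modules and \eqref{cont} give $H^*(\Gamma,E)\cong H^*_c(P,E)$ for finite $3$-primary $P$-modules $E$. Taking inverse limits and inverting $3$, we get $H^*(\Gamma,V)\cong H^*_c(P,V)$ for finite-dimensional rational $G$-modules $V$. These groups vanish in degrees $1$ and $2$, by (L2) and Whitehead's lemmas. Since $\Gamma$ is of type $FP_\infty$, parts (3) and (2) of Lemma \ref{crit} finish the proof.
\end{proof}

\begin{remark}
Neither finiteness assumption in Theorem \ref{main} can be omitted.
\begin{enumerate}
\item Let $R=\C$, and let $\Gamma\subset\Gm$ be the group of roots of unity of $2$-power order. It is full but not finitely generated. We have $H^1(\Gamma,\C[z^{\pm1}])=\varprojlim^1\C[z^{\pm2^j}]$, and the series $\sum_j z^{2^j}$ gives a non-zero class. But $H^1_r(\Gm,-)=0$.
\item Let $R$ be the localization of $\Z[t]$ at $(2)$, whose residue field is infinite. The group $\Gamma=\{(\pm t^b,b)\mid b\in\Z\}$ is full in $\Gm\times\Ga$. The differences $t^i-t^j$, $i\ne j$, are units. So translation by $(t,1)$ splits $A$ into the weight spaces of $\Gm$, and $(-1,0)$ acts trivially on $A/2A$. A homomorphism $\Gamma\to\F_2$ which is non-zero on $(-1,0)$ then gives a non-zero class in $H^1(\Gamma,A/2A)$, whereas $H^1_r(\cG_\Gamma,A/2A)=0$.
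\end{enumerate}
\end{remark}

\section{The Dekimpe--Igodt vanishing theorem over the integers}\label{DI}

Let $R=\Z$, and let $\Gamma\subset GL_n(\Z)$ be torsion-free, virtually polycyclic and full in its Zariski closure $G$. Choose a Levi decomposition $G=L\ltimes U$ over $\Q$. Then $L\backslash G\cong U$ is an affine space of dimension $h=h(\Gamma)$. The action of $\Gamma$ on its real points is the polynomial crystallographic action considered in \cite{Ba,Kas}. Let $\cP=A^L$ be the ring of rational polynomials on this affine space which take integer values on the orbit of the origin.

The theorem of Dekimpe and Igodt \cite{DI}, in the form proved in \cite[Section 8]{Kas}, states that $H^q(\Gamma,\cP\otimes V)=0$ for $q>0$ and every finite-dimensional real representation $V$. It has the following integral refinement. Here $\Gamma$ acts diagonally on tensor products.

\begin{theorem}
We have $H^q(\Gamma,\cP)=0$ for all $q>0$. If $M$ is any $\Gamma$-module which is finitely generated over $\Z$, then $H^1(\Gamma,\cP\otimes M)$ is a torsion group and $H^q(\Gamma,\cP\otimes M)=0$ for all $q\ge2$.
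\end{theorem}

\begin{proof}
Enlarge $G$ to $G'$ as in Proposition \ref{exist}. By fullness, $G'\to G$ is an isomorphism on unipotent radicals. So the preimage of $L$ is a Levi subgroup, and $\cP$ is unchanged. We may therefore assume that $M$ is a $\cG_\Gamma$-module. By Theorem \ref{main} and Shapiro's lemma,
\begin{equation}\label{rat}
H^q(\Gamma,\cP\otimes M\otimes\Q)\cong H^q_r(L,M\otimes\Q)=0\qquad(q>0).
\end{equation}

Fix a prime $p$. The group $\Gamma$ has cohomological dimension $h$. By Theorem \ref{main} and \eqref{cont}, $P$ has $p$-cohomological dimension at most $h$. Hence $P$ has no element of order $p$, and $\dim P\le h$ by (L3).

Every open subgroup of $P$ has Zariski closure containing $G^0$. So $\Lie P$ contains the Lie algebra of $D=[G^0,G^0]$ by \cite[7.9]{Bo}, and it surjects onto the Lie algebra of the vector group $G^0/DL^0$. Thus $\Lie P+\Lie L=\Lie G$ over $\Q_p$. As $\dim G-\dim L=h$, we get $\Lie P\cap\Lie L=0$. Therefore $\Phi=P\cap L(\Q_p)$ is finite, of order prime to $p$.

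Let $E$ be a $\cG_\Gamma$-module killed by $p$. By Theorem \ref{main}, Lemma \ref{hopf}(3) and Shapiro's lemma,
\[H^q(\Gamma,\cP\otimes E)\cong H^q_c\bigl(P,C(\Phi\backslash P,\F_p)\otimes E\bigr)\cong H^q(\Phi,E)=0\qquad(q>0).\]
By extensions and direct limits, the same vanishing holds for every torsion $\cG_\Gamma$-module $E$. Apply this to the kernel and the cokernel of $M\to M\otimes\Q$, and use \eqref{rat}. We find that $H^q(\Gamma,\cP\otimes M)=0$ for $q\ge2$, and that $H^1(\Gamma,\cP\otimes M)$ is the cokernel of
\[(\cP\otimes M\otimes\Q)^\Gamma\to(\cP\otimes M\otimes\Q/\Z)^\Gamma.\]
This cokernel is a torsion group. For $M=\Z$ the target lies in $(A\otimes\Q/\Z)^\Gamma=\Q/\Z$, so the map is surjective.
\end{proof}

\begin{remark}
The torsion in degree one does occur. Let $\Gamma=\Z\subset\Ga$, and let $M=\Z$ with the sign action. The only polynomial solution of $f(x)+f(x+1)=1$ is $f=1/2$, so $H^1(\Gamma,\cP\otimes M)\neq0$.
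\end{remark}

\end{document}
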